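\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cG{\mathcal G}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cS{\mathcal S}\def\cU{\mathcal U}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}{\langle j\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Identifiability and efficient Bayesian inference\\ for the periodic Fokker--Planck--Darcy system}
\author{Claude}
\date{Autonomous unpublished manuscript}
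\maketitle

\begin{abstract}
We consider the recovery of the permittivity in the Fokker--Planck--Darcy system on the torus, in any dimension, from noisy values of one density on an arbitrary time window. The source of the Darcy equation necessarily changes sign, and identifiability in this setting was left open by Pavliotis, Stuart and Zanoni. We prove that the permittivity is identifiable if and only if the initial density is not constant. For every smooth non-constant initial density and smooth permittivity, Gaussian priors give contraction rates arbitrarily close to the parametric one. We then show that the forward map satisfies a two-sided Lipschitz estimate from $H^{-1}$ to $L^2$ exactly when, at each point, the values taken by the electric field over time span $\R^d$. A generic initial density has this property for all permittivities at once. In that case the posterior contracts at the optimal rate $N^{-s/(2s+2+d)}$ and satisfies an infinite-dimensional Bernstein--von Mises theorem. In particular, all smooth averages of the permittivity are estimated efficiently at rate $N^{-1/2}$, which is known to be impossible in the stationary Darcy problem.
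\end{abstract}

\section{Introduction}

Recovering $\alpha$ from a solution of $-\nabla\cdot(\alpha\nabla\varphi)=g$ is a basic test case in the theory of nonlinear statistical inverse problems \cite{Nic23}. It is also a degenerate one. The equation transports $\alpha$ along $\nabla\varphi$, so it gives no information on derivatives of $\alpha$ in the other directions, and it is singular at the critical points of $\varphi$ \cite{Ric81}. Nickl and Paternain \cite{NiP23} showed that the Fisher information of many smooth linear functionals of $\alpha$ is zero, which rules out a Bernstein--von Mises theorem. Liu, Chang and Hu \cite{LCH26} proved that, in dimensions two to four, no nonzero such functional can be estimated at rate $N^{-1/2}$ uniformly near the constant coefficient on a ball.

Pavliotis, Stuart and Zanoni \cite{PSZ26} introduced a dynamic version of this problem, in which the source is a charge density that drifts in its own field and only this density is observed. They work on a bounded domain, with no-flux and Dirichlet boundary conditions and on a short time interval. Under a regularity hypothesis on the solution, they obtain a polynomial contraction rate. Their proof uses the positivity of the source, through a stability estimate of Wang \cite{Wan26}.

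On the torus $\T^d=\R^d/\mathbb Z^d$ the system becomes
\begin{equation}\label{eq:system}
\partial_tu=\Delta u+\nabla\cdot(u\nabla\varphi),\qquad -\nabla\cdot(\alpha\nabla\varphi)=u-1,\qquad u(0)=u_0 ,
\end{equation}
where $u_0$ has unit mass. The source now has mean zero, so this approach is unavailable. The authors of \cite{PSZ26} report that $\alpha$ seems to be recoverable numerically, and leave the analysis open.

In this paper we solve the periodic problem, and we show that it is generically free of the degeneracy of Darcy's problem. The reason is that one trajectory of \eqref{eq:system} supplies a Darcy experiment at every time. These experiments cannot be chosen freely, and they are generated by the unknown coefficient itself. However, the solution is analytic in time. A degeneracy on the observation window therefore persists for all $t>0$, and can be examined at the two ends of the time axis. As $t\to\infty$, the normalized solution approaches an eigenfunction of an elliptic system, to which unique continuation applies. This gives identifiability. As $t\to0$, a small lacunary perturbation of $u_0$ makes the field move in all directions at all points, whatever $\alpha$ is. This gives Lipschitz stability.

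Several earlier ideas enter the argument. That multiple internal measurements can make a linearized inverse problem elliptic is known from hybrid imaging \cite{KuS12,Bal14}, where analyticity in a frequency parameter has been used to enforce non-degeneracy \cite{Alb13}. For the linear heat equation, large-time asymptotics were used to identify a diffusion coefficient in \cite{Tri21}, and suitably chosen initial data in \cite{Jam26}. Rough initial data are the key to the rates obtained in \cite{NPR25} for the interaction kernel of a McKean--Vlasov equation; see also \cite{CaN26}. We use the Dirichlet quotient method of \cite{FoS84} and a weighted $L^1$ identity of the type found in \cite{Ale14}. The Laplace transform approach to Bernstein--von Mises theorems comes from \cite{CaN14,CaR15}. It has been applied to potentials \cite{MNP21}, to initial conditions \cite{Nic24}, and to a one-dimensional parameter of a parabolic equation \cite{MMV26}.

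\paragraph{Our Contributions.} The results hold in every dimension and for every observation window.
\begin{itemize}
\item The permittivity is identifiable if and only if $u_0\not\equiv1$. For smooth data the inverse map is H\"older continuous, with an exponent that tends to one as the a priori smoothness increases (Theorem~\ref{thm:ident}).
\item The estimate $\norm{\alpha-\alpha_0}_{H^{-1}}\asymp\norm{u^\alpha-u^{\alpha_0}}_{L^2}$ holds if and only if the field $\nabla\varphi^{\alpha_0}(x,\cdot)$ spans $\R^d$ at every $x$ (Theorem~\ref{thm:lip}). A dense $G_\delta$ set of initial densities has this property simultaneously for all permittivities (Theorem~\ref{thm:generic}).
\item The posterior is consistent for every $u_0\not\equiv1$, and for smooth data it contracts at rate $N^{-1/2+\varepsilon}$ if the prior is smooth enough. Under the spanning condition it attains the optimal $L^2$ rate for Sobolev regularity $s$ (Theorem~\ref{thm:rates}).
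\item Under the spanning condition the information operator is an isomorphism, the posterior is asymptotically Gaussian, and the posterior mean is efficient (Theorem~\ref{thm:bvm}).
\end{itemize}

\paragraph{Outline.} Section~\ref{sec:setting} describes the model and the data. Section~\ref{sec:pde} treats well-posedness and the non-degeneracy of the field. Section~\ref{sec:ip} contains the stability estimates and the statistical theorems, and Section~\ref{sec:concl} discusses what remains open.

\section{Problem setting}\label{sec:setting}

\subsection{The forward problem}

We consider \eqref{eq:system} for $d\ge1$, with $\int\varphi=0$. The diffusivity of $u$ is set to one, which can be arranged by rescaling $t$, $\varphi$ and $\alpha$. Function spaces are over $\T^d$ unless indicated, and $\ip\cdot\cdot$ is the $L^2$ pairing. We write $(e_j)_{j\in\mathbb Z^d}$ for the real Fourier basis, $\jb=(1+4\pi^2|j|^2)^{1/2}$, and $\norm f_{H^r}^2=\sum_j\jb^{2r}f_j^2$.

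\begin{assumption}\label{as:data}
An even integer $k\ge d+8$ is fixed. The initial density and the permittivity belong to
\[
\cU=\Big\{u_0\in C^k:\ u_0>0,\ \int u_0=1\Big\}\qquad\text{and}\qquad \cA=\{\alpha\in W^{k+2,\infty}:\ \alpha>0\}.
\]
\end{assumption}

This assumption is in force except in Lemma~\ref{lem:wp}. We give $\cU$ the $C^k$ topology and write $(u^\alpha,\varphi^\alpha)$ for the solution. The sets
\[
\cA_M=\{\alpha\in\cA:\ \alpha\ge1/M,\ \norm\alpha_{W^{k+2,\infty}}\le M\}
\]
are convex, and compact in $C^b$ for $b<k+2$.

\begin{definition}
The density $u_0$ \emph{excites} $\alpha$ if $\operatorname{span}\{\nabla\varphi^\alpha(x,t):t>0\}=\R^d$ for every $x\in\T^d$.
\end{definition}

Symmetry can prevent excitation. For example, if $\alpha$ and $u_0$ are both even, then $\nabla\varphi^\alpha(0,t)=0$ for all $t$.

Let $G_\alpha v$ be the mean-zero solution of $-\nabla\cdot(\alpha\nabla\varphi)=v-\int v$. We use the following standard elliptic estimates. For positive $\alpha\in C^1$, the operator $G_\alpha$ maps $L^r$ to $W^{2,r}$ for $1<r<\infty$, and by duality $H^{-2}$ to $L^2$. For non-integer $b>0$ and $\alpha\in C^{b+1}$, it maps $C^b$ to $C^{b+2}$, and $\nabla G_\alpha\nabla\cdot$ is bounded on $C^b$. Since $G_\alpha$ is the inverse of an operator that is linear in $\alpha$, it depends analytically on $\alpha$ in these operator norms. Finally, $\cS g(t)=\int_0^te^{(t-s)\Delta}g(s)\dd s$ denotes the Duhamel operator.

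\subsection{The inverse problem}

Fix $0<t_0<t_1$, and let $I=[t_0,t_1]$ and $Q=\T^d\times I$. We write $\norm\cdot_Q$ and $\ip\cdot\cdot_Q$ for the $L^2$ norm and inner product of the uniform probability measure on $Q$. As in \cite{PSZ26}, $u_0$ is known and the data are $\cD_N=(X_n,Y_n)_{n\le N}$, where
\begin{equation}\label{eq:data}
Y_n=u^{\alpha_0}(X_n)+\eta_n .
\end{equation}
The $X_n$ are uniform on $Q$, the $\eta_n$ are $\mathcal N(0,\gamma^2)$ with $\gamma>0$ known, and all these variables are independent. The law of the data is $P_N$.

We also fix a nonzero function $\chi\ge0$ in $C_c^\infty((t_0,t_1))$, and set
\begin{equation}\label{eq:gram}
\Gamma_\alpha(x)=\int\chi(t)\,\nabla\varphi^\alpha(x,t)\otimes\nabla\varphi^\alpha(x,t)\dd t,\qquad \omega_\alpha=\operatorname{tr}\Gamma_\alpha .
\end{equation}

\section{Properties of the coupled system}\label{sec:pde}

\subsection{Existence, uniqueness and analyticity}

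\begin{lemma}\label{lem:wp}
Let $\beta>2$ be non-integer. Let $\alpha\in C^{\beta+1}$ and $u_0\in C^\beta$ be positive, with $\int u_0=1$.
\begin{enumerate}
\item[(i)] System \eqref{eq:system} has a unique global solution $u\in C_b((0,\infty);C^\beta)$, and $\inf u>0$. Moreover, $v=u-1$ satisfies
\begin{equation}\label{eq:smooth}
\norm{v(t+1)}_{C^\beta}\le C\norm{v(t)}_{L^2},\qquad t\ge0 .
\end{equation}
\item[(ii)] The map $(\alpha,u_0)\mapsto u\in C_b((0,T];C^\beta)$ is real analytic for each $T$, and $(t,\alpha,u_0)\mapsto u(t)\in C^\beta$ is real analytic for $t>0$. The same holds for $\varphi$, with values in $C^{\beta+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\arg z|\le\pi/4$, the operators $e^{z\Delta}$ and $z^{1/2}\nabla e^{z\Delta}$ are convolutions with kernels that are holomorphic in $z$ and bounded in $L^1$. The contraction principle applied to
\[
u=e^{t\Delta}u_0+\cS\nabla\cdot(u\nabla G_\alpha u)
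\]
gives a unique local solution, on an interval whose length is controlled by $\norm{u_0}_{C^\beta}$. This solution is classical and has unit mass, and it is positive by the maximum principle.

We have $\norm{\nabla\varphi}_\infty\le C\norm u_{L^{2d}}\le C\norm u_\infty^{1-1/(2d)}$. At a spatial maximum of $u$, where $u\ge1$, it follows that
\[
\partial_tu\le u\Delta\varphi=-u\Big(\frac{u-1}\alpha+\nabla\log\alpha\cdot\nabla\varphi\Big)\le u\Big(-\frac{u-1}{\max\alpha}+Cu^{1-1/(2d)}\Big).
\]
Thus $u$ is bounded uniformly in time, and $\nabla\varphi$ is bounded in $C^b$ for all $b<1$. If $u$ is bounded in $C^b$ with $b\le\beta$, then so is $u\nabla\varphi$. Duhamel's formula on intervals of length at most one then gains any fraction of a derivative. Finitely many steps bound $u$ in $C^\beta$ uniformly in time, so the solution is global.

Since $\Delta\varphi$ is bounded, $\min u(t)\ge e^{-Ct}\min u_0$. For $t\ge2$, the Harnack inequality for equations with bounded drift \cite{ArS67} gives $\min u(t)\ge c\max u(t-1)\ge c$. Finally, $v$ solves the linear equation $\partial_tv=\Delta v+\nabla\cdot(u\nabla G_\alpha v)$. The same bootstrap, first in $L^r$ and then in H\"older spaces, yields \eqref{eq:smooth}.

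For (ii) we use the rescaling device of \cite{Ang90}. The function $t\mapsto u(\lambda t)$ is the zero of
\[
\mathfrak F(U,\lambda,\alpha,u_0)(t)=U(t)-e^{\lambda t\Delta}u_0-\lambda\int_0^te^{\lambda(t-s)\Delta}\nabla\cdot(U\nabla G_\alpha U)(s)\dd s .
\]
This map is analytic near $\lambda=1$, with $U$ and its values in $C_b((0,T];C^\beta)$. Its derivative in $U$ is the identity minus a Volterra operator with kernel of size $O((t-s)^{-1/2})$, and is therefore invertible. The analytic implicit function theorem gives the first claim, and evaluation at $t=T$ gives the second.
\end{proof}

We record two consequences for $u_0\in\cU$. First, take $\beta=k-1/2$ and use the compactness of $\cA_M$. On $I$, each time derivative of $u^\alpha$ is then bounded in $C^{k-1/2}$, and $u^\alpha$ is bounded below, uniformly over $\alpha\in\cA_M$. Second, by analyticity in time, $u_0$ excites $\alpha$ if and only if $\Gamma_\alpha(x)$ is positive definite for every $x$.

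\subsection{Non-degeneracy of the field}

\begin{proposition}\label{pro:ucp}
Let $\alpha\in\cA$ and $u_0\not\equiv1$. Then $\omega_\alpha$ does not vanish on any nonempty open set. If $\alpha$ and $u_0$ are smooth, then $\omega_\alpha$ does not vanish to infinite order at any point.
\end{proposition}

\begin{proof}
Write $G=G_\alpha$, $v=u-1$, $\mu=\log u+\varphi$ and $E(t)=\norm{\nabla\varphi(t)}_\infty$.

\emph{Step 1: $E\in L^2(0,\infty)$.} The free energy $\int u\log u+\frac12\ip v{Gv}$ is nonnegative and has time derivative $-\int u|\nabla\mu|^2$. Since $\inf u>0$, the function $\norm{\nabla\mu}_{L^2}$ is square integrable in time. Since $u$ is bounded and $v$ has mean zero,
\[
c\norm v_{L^2}^2\le\int v\log u\le\int v\mu\le C\norm v_{L^2}\norm{\nabla\mu}_{L^2}.
\]
Hence $\norm v_{L^2}$ is square integrable in time, and so is $E$ by \eqref{eq:smooth}.

\emph{Step 2: an asymptotic profile.} On mean-zero functions let $(v,v')_*=\ip{(-\Delta)^{-1}v}{v'}$, with norm $|\cdot|_*$. The operator $A=-\Delta(1+G)$ is symmetric for this inner product, and $(Av,v)_*=\norm v_{L^2}^2+\ip v{Gv}$. The equation for $v$ reads
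\[
\partial_tv+Av=\mathcal R,\qquad \mathcal R=\nabla\cdot(v\nabla\varphi),\qquad |\mathcal R|_*^2\le E^2(Av,v)_* .
\]
As long as $v\ne0$, the quotient $\Lambda=(Av,v)_*/|v|_*^2$ satisfies
\[
\Lambda'=\frac{-2|(A-\Lambda)v|_*^2+2((A-\Lambda)v,\mathcal R)_*}{|v|_*^2}\le-\frac{|(A-\Lambda)v|_*^2}{|v|_*^2}+E^2\Lambda .
\]
By Step 1, $\Lambda$ is bounded. Therefore $(\log|v|_*)'\ge-\Lambda-E\Lambda^{1/2}\ge-C$. It follows that $v$ never vanishes, that $|v(t)|_*\le C|v(t+1)|_*$, and that
\[
\int_0^\infty|(A-\Lambda)v|_*^2\,|v|_*^{-2}\dd t<\infty .
\]
By \eqref{eq:smooth}, for $t\ge1$,
\[
\norm{v(t)}_{C^\beta}\le C\norm{v(t-1)}_{L^2}\le C|v(t-1)|_*\le C|v(t)|_* .
\]
This holds for $\beta=k-1/2$, and for every $\beta$ in the smooth case. We can thus choose $\tau_n\to\infty$ such that $\Lambda(\tau_n)\to\lambda$ and $v(\tau_n)/|v(\tau_n)|_*\to e$, where $|e|_*=1$ and $Ae=\lambda e$. The convergence is in $C^2$, and in $C^\infty$ in the smooth case. With $\Phi=Ge$, we have
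\begin{equation}\label{eq:eig}
\Delta\Phi=-e/\alpha-\nabla\log\alpha\cdot\nabla\Phi,\qquad \Delta e=-\lambda e-\Delta\Phi .
\end{equation}

\emph{Step 3: unique continuation.} Suppose that $\omega_\alpha$ vanishes near $x_0$. By analyticity, $\nabla\varphi(\cdot,t)$ vanishes on a fixed neighborhood of $x_0$ for all $t>0$, and hence so does $\nabla\Phi$.

Suppose instead that the data are smooth and $\omega_\alpha$ vanishes to infinite order at $x_0$. The map $x\mapsto\nabla\varphi(x,\cdot)\in L^2(\chi\dd t)$ is smooth and has norm $\omega_\alpha^{1/2}$, so all its derivatives vanish at $x_0$. By analyticity, $\nabla\varphi(\cdot,t)$ vanishes to infinite order at $x_0$ for all $t>0$, and hence so does $\nabla\Phi$.

In both cases $U=(\Phi-\Phi(x_0),e)$ vanishes to infinite order at $x_0$, because $e=-\nabla\cdot(\alpha\nabla\Phi)$. By \eqref{eq:eig}, $|\Delta U|\le C(|U|+|\nabla U|)$. Aronszajn's theorem \cite{Aro57} states that a $C^2$ vector-valued solution of this inequality on a connected domain is identically zero if it has a zero of infinite order. This contradicts $|e|_*=1$.
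\end{proof}

\subsection{Excitation is generic}

Let $a_i=2i-1$ and $\lambda_n=n!$, and define
\[
Z_0(x)=\sum_{i=1}^d\big[\cos(2\pi a_ix_i)+\sin(4\pi a_ix_i)\big],\qquad Z(x)=\sum_{n\ge1}\lambda_n^{-1/2}Z_0(\lambda_nx).
\]
The lacunary series $Z$ belongs to $C^{1/2}$. Let $W\in C^{k+1/2}$ be the mean-zero solution of $\Delta^{k/2}W=Z$.

\begin{theorem}\label{thm:generic}
If $\bar u\in\cU$ is smooth, $\varepsilon\ne0$ and $u_0=\bar u+\varepsilon W>0$, then $u_0$ excites every $\alpha\in\cA$. For each $M$, the set of densities that excite every $\alpha\in\cA_M$ is open and dense in $\cU$. The set of densities that excite every $\alpha\in\cA$ is a dense $G_\delta$.
\end{theorem}

\begin{proof}
The smallest eigenvalue of $\Gamma_\alpha(x)$, minimized over the compact set $\cA_M\times\T^d$, is continuous in $u_0$ by Lemma~\ref{lem:wp}. This gives openness. The densities $\bar u+\varepsilon W$ are dense in $\cU$, so it suffices to prove the first assertion. Fix $\alpha\in\cA$, and write $G=G_\alpha$, $m=k/2$ and $\beta=k+1/2$. Lemma~\ref{lem:wp} applies with this $\beta$.

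\emph{Step 1: time derivatives near $t=0$.} For $t>0$, the functions $v_l=\partial_t^lu$ satisfy
\[
v_{l+1}=\partial_tv_l=\Delta v_l+\nabla\cdot F_l,\qquad F_l=\sum_{i=0}^l\binom li v_i\nabla Gv_{l-i}.
\]
By induction on $l\le m$, the functions $v_l$ and $F_l$ are bounded in $C^{\beta-2l}$, and $v_l-\Delta^lu$ is bounded in $C^{\beta-2l+1}$, uniformly in $t>0$. Also, $\Delta^mu(t)\to\Delta^m\bar u+\varepsilon Z$ uniformly as $t\to0$. Along a sequence of times tending to zero, $v_m$ therefore converges uniformly to some $z=\varepsilon Z+z_1$ with $z_1\in C^{3/2}$. Passing to the limit in Duhamel's formula gives
\[
v_m(t)=e^{t\Delta}z+\cS\nabla\cdot F_m(t)=z-\varepsilon\Delta y(t)+\nabla\cdot\cS(F_m+\nabla z_1)(t),\qquad y(t)=-\int_0^te^{s\Delta}Z\dd s .
\]
Since $F_m+\nabla z_1$ is bounded, $\norm{\cS(F_m+\nabla z_1)(t)}_{C^{1/4}}\le Ct^{7/8}$ for $t\le1$. Moreover, $\norm{y(t)}_{C^{1/4}}\le Ct$. The identity $-\nabla\cdot(\alpha\nabla(y/\alpha))=-\Delta y+\nabla\cdot(y\nabla\log\alpha)$ implies
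\[
\nabla G(-\Delta y)=\alpha^{-1}\nabla y+y\nabla(\alpha^{-1})-\nabla G\nabla\cdot(y\nabla\log\alpha).
\]
As $\nabla G\nabla\cdot$ is bounded on $C^{1/4}$, we obtain, uniformly in $x$,
\begin{equation}\label{eq:expansion}
\partial_t^m\nabla\varphi(x,t)=\nabla Gv_m(x,t)=\nabla Gz(x)+\frac\varepsilon{\alpha(x)}\nabla y(x,t)+O(t^{7/8}).
\end{equation}

\emph{Step 2: the second term is large in every direction.} By scaling,
\[
\nabla y(x,t)=\sum_n\lambda_n^{-3/2}Y(\lambda_nx,\lambda_n^2t),\qquad Y(x,\tau)=-\int_0^\tau\nabla e^{s\Delta}Z_0(x)\dd s,
\]
and $|Y|\le C\min(\tau,1)$. For a unit vector $\xi$,
\[
\partial_\tau\,\xi\cdot Y=2\pi\sum_{i=1}^d\xi_ia_i\Big[\sin(2\pi a_ix_i)e^{-4\pi^2a_i^2\tau}-2\cos(4\pi a_ix_i)e^{-16\pi^2a_i^2\tau}\Big].
\]
The $2d$ exponents are distinct because the $a_i$ are odd, and $\sin\theta$ and $\cos2\theta$ have no common zero. Hence this function of $\tau$ never vanishes identically. By compactness, $\max_{\tau\in[0,1]}|\xi\cdot Y(x,\tau)|\ge c_0>0$ for all $x$ and $\xi$.

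For $t\le\lambda_n^{-2}$, the terms of the series other than the $n$th contribute at most
\[
C\lambda_n^{-2}\sum_{i<n}\lambda_i^{1/2}+C\sum_{i>n}\lambda_i^{-3/2}=o(\lambda_n^{-3/2}).
\]
Consequently,
\begin{equation}\label{eq:large}
\max_{0\le t\le\lambda_n^{-2}}|\xi\cdot\nabla y(x,t)|\ge(c_0-o(1))\lambda_n^{-3/2}.
\end{equation}

\emph{Step 3.} Suppose that $\xi\cdot\nabla\varphi(x,t)=0$ for all $t>0$. Letting $t\to0$ in \eqref{eq:expansion} gives $\xi\cdot\nabla Gz(x)=0$, and then $\xi\cdot\nabla y(x,t)=O(t^{7/8})$. The left-hand side of \eqref{eq:large} is thus $O(\lambda_n^{-7/4})$, which is a contradiction.
\end{proof}

\section{Analysis of the inverse problem}\label{sec:ip}

We parametrize $\alpha=a+e^f$, with $a\ge0$ known, and write $\cG(f)=u^{a+e^f}|_Q$.

\begin{assumption}\label{as:prior}
Let $s>k+d+3$ and $\alpha_0=a+e^{f_0}$ with $f_0\in H^s$. Set
\[
J=N^{1/(2s+2+d)},\qquad \delta_N=J^{-s-1},\qquad\text{so that}\qquad N\delta_N^2=J^d .
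\]
The prior $\Pi_N$ is the law of $f=J^{-d/2}\sum_j\jb^{-s}g_je_j$, with independent standard normal $g_j$.
\end{assumption}

This is a rescaled periodic Mat\'ern prior. Put $p=k+3+d/2$. Then $s-p>d/2$, so $\Pi_N$ is a measure on $H^p\subset W^{k+2,\infty}$, and $f\mapsto a+e^f$ maps each ball of $H^p$ into some $\cA_M$. On such a ball, $\alpha-\alpha_0$ is the product of $f-f_0$ and a function that is bounded below and bounded in $C^1$. Hence
\begin{equation}\label{eq:link}
\norm{\alpha-\alpha_0}_{H^r}\asymp\norm{f-f_0}_{H^r},\qquad r=-1,0 .
\end{equation}
Since solutions are global, the posterior
\[
\mathrm d\Pi_N(f\mid\cD_N)\propto e^{\ell_N(f)}\dd\Pi_N(f),\qquad \ell_N(f)=-\frac1{2\gamma^2}\sum_n\big(Y_n-\cG(f)(X_n)\big)^2,
\]
is well defined. We write $\widehat\alpha_N=\E[\alpha\mid\cD_N]$ for the posterior mean.

\subsection{Stability estimates}

In this subsection $\alpha,\alpha_0\in\cA_M$ are arbitrary, and constants may depend on $M$, $u_0$ and $I$. In the backward estimates they may also depend on $\alpha_0$. We set
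\[
h=\alpha-\alpha_0,\qquad w=u^\alpha-u^{\alpha_0},\qquad \psi=\varphi^\alpha-\varphi^{\alpha_0},\qquad \varphi=\varphi^{\alpha_0}.
\]
Subtracting the two systems gives
\begin{equation}\label{eq:diff}
\partial_tw-\Delta w-\nabla\cdot(w\nabla\varphi)=\nabla\cdot(u^\alpha\nabla\psi),\qquad -\nabla\cdot(\alpha\nabla\psi)=w+\nabla\cdot(h\nabla\varphi).
\end{equation}

\begin{proposition}\label{pro:forward}
There are bounded operators $\cL_{\alpha,\alpha_0}\colon H^{-1}\to L^2(Q)$, depending analytically on $(\alpha,\alpha_0,u_0)\in C^{7/2}\times C^{7/2}\times C^{5/2}$, such that $w|_Q=\cL_{\alpha,\alpha_0}h$. For all $g\in H^{-1}$,
\begin{equation}\label{eq:forward}
\norm{\cL_{\alpha,\alpha_0}g}_Q\le C\norm{\nabla\cdot(g\nabla\varphi)}_{L^2(0,t_1;H^{-2})}\le C\norm g_{H^{-1}} .
\end{equation}
The derivative of $\alpha\mapsto u^\alpha|_Q$ at $\alpha_0$ is $\cL=\cL_{\alpha_0,\alpha_0}$, and
\begin{equation}\label{eq:remainder}
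\norm{w-\cL h}_Q\le C\norm h_{C^{7/2}}\norm h_{H^{-1}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cK w=\cS\nabla\cdot(u^\alpha\nabla G_\alpha w+w\nabla\varphi)$. This is a Volterra operator on $L^2(0,t_1;L^2)$ with kernel of size $O((t-s)^{-1/2})$, so $1-\cK$ is invertible. By \eqref{eq:diff} and $w(0)=0$, the required operator is
\[
\cL_{\alpha,\alpha_0}g=\Big[(1-\cK)^{-1}\cS\,\nabla\cdot\big(u^\alpha\nabla G_\alpha\nabla\cdot(g\nabla\varphi)\big)\Big]\Big|_Q .
\]
Multiplication by $u^\alpha$ or by $\nabla\varphi$ is bounded on $H^{-1}$. The operator $G_\alpha$ maps $H^{-2}$ to $L^2$, and $\cS$ maps $L^2(0,t_1;H^{-2})$ to $L^2(0,t_1;L^2)$. This proves \eqref{eq:forward}. Each factor is analytic in operator norm, by Lemma~\ref{lem:wp} with $\beta=5/2$. Since $\cA_M$ is compact and convex, $\norm{\cL_{\alpha,\alpha_0}-\cL}\le C\norm h_{C^{7/2}}$, which is \eqref{eq:remainder}.
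\end{proof}

We now answer the identifiability question.

\begin{theorem}\label{thm:ident}
The map $\alpha\mapsto u^\alpha|_Q$ is injective on $\cA$ if and only if $u_0\not\equiv1$. If $u_0\not\equiv1$ and $u_0,\alpha_0$ are smooth, there is an integer $n_0$, independent of $k$ and $M$, such that for all $\alpha\in\cA_M$
\begin{equation}\label{eq:holder}
\norm{\alpha-\alpha_0}_\infty\le C\norm{u^\alpha-u^{\alpha_0}}_Q^{\vartheta},\qquad \vartheta=\frac{k-3}{k-1+n_0+d}.
\end{equation}
\end{theorem}

\begin{proof}
If $u_0\equiv1$, then $u^\alpha\equiv1$ for all $\alpha$. Assume that $u_0\not\equiv1$, and let $\omega=\omega_{\alpha_0}$.

For $t\in I$, the first equation in \eqref{eq:diff} is a uniformly elliptic equation for $\psi(t)$. It gives $\norm\psi_{L^2(I;H^2)}\le C\norm w_{H^2(Q)}$. The second equation then gives $\norm{\nabla\cdot(h\nabla\varphi)}_Q\le C\norm w_{H^2(Q)}$. The field $|h|\nabla\varphi$ is Lipschitz, with divergence $\operatorname{sign}(h)\nabla\cdot(h\nabla\varphi)$ almost everywhere. Testing against $\chi\varphi$, we obtain
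\begin{equation}\label{eq:weighted}
\int|h|\,\omega=-\iint\chi\,\varphi\operatorname{sign}(h)\,\nabla\cdot(h\nabla\varphi)\le C\norm w_{H^2(Q)}\le C\norm w_Q^{(k-3)/(k-1)} .
\end{equation}
The last step is interpolation, since $w$ is bounded in $H^{k-1}(Q)$. By Proposition~\ref{pro:ucp} the set $\{\omega>0\}$ is dense, so $w=0$ on $Q$ implies $h=0$.

In the smooth case, Proposition~\ref{pro:ucp} and compactness provide $n_0$ such that $\sum_{|\nu|\le n_0}|\partial^\nu\omega|\ge c>0$ on $\T^d$. Fix $x$ and a small ball $B=B(x,r)$. Let $P$ and $q$ be the Taylor polynomials at $x$ of $\omega$ and $h$, of degrees $n_0$ and $k-2$, and put $S=\sup_B|P|$. Then
\[
S\ge cr^{n_0},\qquad \sup_B|\omega-P|\le CrS,\qquad \sup_B|h-q|\le Cr^{k-1}.
\]
A product of nonzero polynomials is nonzero. By compactness and scaling, this implies $r^{-d}\int_B|qP|\ge cS\sup_B|q|$, with $c$ depending only on the degrees and on $d$. For $r$ below a fixed $r_0$ we may therefore replace $P$ by $\omega$, and
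\[
cS|h(x)|\le cS\sup_B|q|\le r^{-d}\int_B|q|\,\omega\le r^{-d}\int|h|\,\omega+Cr^{k-1}S .
\]
Thus $\norm h_\infty\le Cr^{-n_0-d}\int|h|\omega+Cr^{k-1}$ for $r\le r_0$. Optimizing in $r$ and using \eqref{eq:weighted} proves \eqref{eq:holder}.
\end{proof}

The next theorem says exactly when \eqref{eq:forward} can be reversed.

\begin{theorem}\label{thm:lip}
For $u_0\in\cU$ and $\alpha_0\in\cA$, the following are equivalent.
\begin{enumerate}
\item[(a)] The density $u_0$ excites $\alpha_0$.
\item[(b)] For every $M$ there is $C$ such that $\norm{\alpha-\alpha_0}_{H^{-1}}\le C\norm{u^\alpha-u^{\alpha_0}}_Q$ for all $\alpha\in\cA_M$.
\item[(c)] There is $C$ such that $\norm g_{H^{-1}}\le C\norm{\cL g}_Q$ for all $g\in H^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\theta\in C^1(I;H^2)$ vanish near the endpoints of $I$. Let $\zeta(t)$ be the mean-zero solution of $\nabla\cdot(u^\alpha\nabla\zeta)=\nabla\cdot(\alpha\nabla\theta)$. Then $\zeta$ also vanishes near the endpoints, and $\norm\zeta_{C^1(I;H^2)}\le C\norm\theta_{C^1(I;H^2)}$. We test the two equations in \eqref{eq:diff} with $\zeta$ and $\theta$:
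\[
\iint w\,(\partial_t\zeta+\Delta\zeta-\nabla\varphi\cdot\nabla\zeta)=\iint u^\alpha\nabla\psi\cdot\nabla\zeta=\iint\alpha\nabla\psi\cdot\nabla\theta=\iint(w\theta-h\nabla\varphi\cdot\nabla\theta).
\]
Hence
\begin{equation}\label{eq:dual}
\Big|\iint h\,\nabla\varphi\cdot\nabla\theta\Big|\le C\norm w_Q\norm\theta_{C^1(I;H^2)} .
\end{equation}

By (a), the field $B=\chi\,\Gamma_{\alpha_0}^{-1}\nabla\varphi$ is well defined, and $\int B_i\,\partial_l\varphi\dd t=\delta_{il}$. For a time-independent vector field $V\in H^2$, choose $\theta=B\cdot V$. Then
\[
\int\nabla\varphi\cdot\nabla\theta\dd t=\nabla\cdot V+\mathbf c\cdot V,\qquad \mathbf c_i=\int\nabla\varphi\cdot\nabla B_i\dd t\in C^2 .
\]
We apply \eqref{eq:dual} with these $\theta$, and also with $\theta=\chi\varphi$. With $\omega=\omega_{\alpha_0}>0$, this gives
\[
[h]:=\norm{\nabla h-\mathbf c\,h}_{H^{-2}}+|\ip h\omega|\le C\norm w_Q .
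\]

It remains to show that $\norm g_{H^{-1}}\le C[g]$ for all $g\in H^{-1}$. We have
\[
\norm g_{H^{-1}}\le\norm{\nabla g}_{H^{-2}}+\norm g_{H^{-2}}\le[g]+C\norm g_{H^{-2}},
\]
and $H^{-1}$ embeds compactly in $H^{-2}$. So if the claim failed, there would be $g\ne0$ with $[g]=0$. The equation $\nabla g=\mathbf c\,g$ bootstraps to $g\in C^1$. Along line segments it is a linear ordinary differential equation, so $g$ has no zeros. This contradicts $\ip g\omega=0$.

(b)$\Rightarrow$(c). For smooth $g$, take $\alpha=\alpha_0+\varepsilon g$, let $\varepsilon\to0$, and use \eqref{eq:remainder}. The general case follows by density.

(c)$\Rightarrow$(a). Let $|\xi|=1$, and let $b$ be smooth and supported in a small ball. If $A$ is supported in that ball, Parseval's identity shows that $\lambda^r\norm{Ae^{i\lambda\xi\cdot x}}_{H^{-r}}\to\norm A_{L^2}$ as $\lambda\to\infty$, for $r=1,2$, uniformly for $A$ bounded in $H^3$. For $g=be^{i\lambda\xi\cdot x}$ we have
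\[
\nabla\cdot(g\nabla\varphi)=e^{i\lambda\xi\cdot x}\big(i\lambda b\,\xi\cdot\nabla\varphi+\nabla\cdot(b\nabla\varphi)\big).
\]
Combine (c), extended to complex $g$, with the first inequality in \eqref{eq:forward}. Multiplying by $\lambda$ and letting $\lambda\to\infty$ gives $\norm b_{L^2}^2\le C\int_0^{t_1}\norm{b\,\xi\cdot\nabla\varphi(t)}_{L^2}^2\dd t$. Concentrating $b$ at a point $x$ yields $1\le C\int_0^{t_1}|\xi\cdot\nabla\varphi(x,t)|^2\dd t$, which proves (a).
\end{proof}

\begin{remark}
With the Dirichlet condition of \cite{PSZ26}, the field is normal to the boundary at all times. For $d\ge2$ it therefore cannot span $\R^d$ at boundary points. The periodic setting removes this obstruction.
\end{remark}

\subsection{Posterior contraction rates}

In the proofs below we take $\gamma=1$, which amounts to dividing the data and the forward map by $\gamma$. We use the following general result for the regression model \eqref{eq:data}. It combines Proposition~1.3.1, Theorem~1.3.2 and Lemma~1.3.3 of \cite{Nic23}.

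\begin{proposition}\label{pro:general}
Let $\varepsilon_N\to0$ and $N\varepsilon_N^2\to\infty$. Suppose that there are measurable sets $S_N,T_N$ on which $\cG$ is uniformly bounded, and constants $A>0$, $B>A+2$ and $L$, such that for large $N$:
\begin{itemize}
\item $\norm{\cG(f)-\cG(f_0)}_Q\le\varepsilon_N$ on $S_N$, and $\Pi_N(S_N)\ge e^{-AN\varepsilon_N^2}$;
\item $\Pi_N(T_N^c)\le e^{-BN\varepsilon_N^2}$;
\item $\cG(T_N)$ is covered by $e^{N\varepsilon_N^2}$ balls of radius $L\varepsilon_N$ in $L^2(Q)$.
\end{itemize}
Then for $0<b<B-A-2$ there is $R$ such that, with $P_N$-probability tending to one,
\begin{gather*}
\Pi_N\big(f\in T_N,\ \norm{\cG(f)-\cG(f_0)}_Q\le R\varepsilon_N\mid\cD_N\big)\ge1-e^{-bN\varepsilon_N^2},\\
\int e^{\ell_N(f)-\ell_N(f_0)}\dd\Pi_N(f)\ge e^{-(A+2)N\varepsilon_N^2}.
\end{gather*}
\end{proposition}

Let $P_J$ be the projection onto the modes with $\jb\le J$, and define
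\[
\norm f_{(N)}^2=\sum_j\jb^{2p}\min(\jb,J)^{2(s-p)}f_j^2 .
\]
Then $\norm f_{H^p}\le\norm f_{(N)}\le\norm f_{H^s}$. Splitting at frequency $J$ gives
\begin{equation}\label{eq:split}
\norm f_{H^r}\le J^{r+1}\norm f_{H^{-1}}+J^{r-s}\norm f_{(N)},\qquad -1\le r\le p .
\end{equation}

\begin{lemma}\label{lem:contr}
Under Assumption~\ref{as:prior}, there are $K,R$ such that the sets
\[
\Theta_N=\{f:\ \norm f_{(N)}\le K,\ \norm{\cG(f)-\cG(f_0)}_Q\le R\delta_N\}
\]
satisfy $\Pi_N(\Theta_N\mid\cD_N)\to1$ and $\sqrt N\,\E[\norm{\alpha-\alpha_0}_\infty\mathbf 1_{\Theta_N^c}\mid\cD_N]\to0$ in $P_N$-probability.
\end{lemma}

\begin{proof}
By \eqref{eq:link} and \eqref{eq:forward}, on each ball of $H^p$ the map $\cG$ is bounded and is Lipschitz from $H^{-1}$ to $L^2(Q)$.

Since $2(s-p)>d$, the prior expectation of $\norm f_{(N)}^2$ is bounded. The weak variance in this norm is at most $J^{-d}$. By Gaussian concentration, $T_N=\{\norm f_{(N)}\le K\}$ satisfies $\Pi_N(T_N^c)\le e^{-cK^2J^d}$ for large $K$. Each $f\in T_N$ lies within $K\delta_N$ of $P_Jf$ in $H^{-1}$, and $\norm{P_Jf}_{H^s}\le K$. The $\varepsilon$-entropy of this $H^s$ ball in $H^{-1}$ is at most $C(K/\varepsilon)^{d/(s+1)}$. Hence $\cG(T_N)$ is covered by $e^{J^d}$ balls of radius $L\delta_N$, for some $L=L(K)$.

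Next, let $S'$ be the symmetric event that $|g_j|\le(\jb/J)^{s+1}$ for all $\jb\le J$ and $\norm{(1-P_J)f}_{(N)}\le K_0$. Here $K_0$ is fixed so that the second condition has probability at least $1/2$. On $S'$ we have $\norm f_{(N)}\le C$ and $\norm f_{H^{-1}}\le C\delta_N$. By independence and $\sum_{\jb\le J}\log(J/\jb)\le CJ^d$, we get $\Pi_N(S')\ge e^{-CJ^d}$. The Cameron--Martin inequality then gives
\[
\Pi_N(f_0+S')\ge e^{-J^d\norm{f_0}_{H^s}^2/2}\,\Pi_N(S').
\]

Proposition~\ref{pro:general} now applies with $S_N=f_0+S'$ and $\varepsilon_N=C\delta_N$. The constants $A$ and $C$ do not depend on $K$, so $b$ can be made arbitrarily large by increasing $K$. This proves the first claim.

For the second, note that $\int\norm{\alpha-\alpha_0}_\infty^2e^{\ell_N(f)-\ell_N(f_0)}\dd\Pi_N$ has $P_N$-expectation $\int\norm{\alpha-\alpha_0}_\infty^2\dd\Pi_N$, which is bounded by Fernique's theorem. Thus $\E[\norm{\alpha-\alpha_0}_\infty^2\mid\cD_N]=O_{P_N}(e^{(A+2)N\varepsilon_N^2})$. Take $b>A+2$ and apply the Cauchy--Schwarz inequality.
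\end{proof}

\begin{theorem}\label{thm:rates}
Let Assumption~\ref{as:prior} hold and let $u_0\not\equiv1$. Limits are in $P_N$-probability, and $R$ is sufficiently large.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$, $\Pi_N(\norm{\alpha-\alpha_0}_\infty>\varepsilon\mid\cD_N)\to0$.
\item[(ii)] If $u_0$ and $f_0$ are smooth, then $\Pi_N(\norm{\alpha-\alpha_0}_\infty>R\delta_N^\vartheta\mid\cD_N)\to0$, with $\vartheta$ as in \eqref{eq:holder}. For each $\varepsilon>0$ this rate is $O(N^{-1/2+\varepsilon})$ once $k$ and $s$ are large enough.
\item[(iii)] If $u_0$ excites $\alpha_0$, then
\[
\Pi_N\big(\norm{\alpha-\alpha_0}_{L^2}>RN^{-s/(2s+2+d)}\mid\cD_N\big)\to0 .
\]
\end{enumerate}
In each case $\widehat\alpha_N$ converges to $\alpha_0$ in the same norm and at the same rate. The rate in (iii) cannot be improved: for every $\rho>0$ there is $c>0$ such that
\[
\liminf_{N\to\infty}\ \inf_{\widetilde\alpha}\ \sup_{\norm{f-f_0}_{H^s}\le\rho}P_{N,f}\big(\norm{\widetilde\alpha-(a+e^f)}_{L^2}\ge cN^{-s/(2s+2+d)}\big)>0,
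\]
where the infimum is over all estimators and $P_{N,f}$ is the law of the data under $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:contr}, it suffices to bound $\alpha-\alpha_0$ uniformly on $\Theta_N$, both for the posterior and for its mean. On $\Theta_N$, the permittivity stays in a fixed $\cA_M$.

A continuous injective map on a compact set has a continuous inverse, so Theorem~\ref{thm:ident} gives (i). Estimate \eqref{eq:holder} gives (ii). In case (iii), Theorem~\ref{thm:lip} and \eqref{eq:link} give $\norm{f-f_0}_{H^{-1}}\le C\delta_N$ on $\Theta_N$. Then \eqref{eq:split} gives $\norm{f-f_0}_{L^2}\le CJ^{-s}$, and \eqref{eq:link} concludes the argument.

For the lower bound, consider
\[
f_\sigma=f_0+\varepsilon J^{-s-d/2}\sum_{J\le\jb\le2J}\sigma_je_j,\qquad \sigma_j\in\{0,1\}.
\]
These functions lie in the prescribed ball when $\varepsilon$ is small. By the Varshamov--Gilbert bound and \eqref{eq:link}, at least $e^{cJ^d}$ of the corresponding permittivities are $c\varepsilon J^{-s}$-separated in $L^2$. By \eqref{eq:forward}, the Kullback--Leibler divergences satisfy
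\[
\tfrac N2\norm{\cG(f_\sigma)-\cG(f_{\sigma'})}_Q^2\le CN\varepsilon^2J^{-2s-2}=C\varepsilon^2J^d .
\]
For small $\varepsilon$, Fano's inequality \cite[Theorem~2.5]{Tsy09} gives the claim.
\end{proof}

\subsection{The Bernstein--von Mises theorem}

The information operator at $\alpha_0$ is $\cI=\gamma^{-2}\cL^*\cL\colon H^{-1}\to H^1$.

\begin{lemma}\label{lem:info}
If $u_0$ excites $\alpha_0\in\cA$, then $\cI\colon H^{-1}\to H^1$ is an isomorphism, and $\cI^{-1}$ is bounded from $H^{k-2}$ to $H^{k-4}$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:forward}, Theorem~\ref{thm:lip}(c) and the Lax--Milgram lemma.

Let $\tau_y$ denote translation by $y$. Since the design is uniform, $\cI_y=\tau_y\cI\tau_{-y}$ is the information operator for the data $(\tau_y\alpha_0,\tau_yu_0)$. These data are $C^{k-3}$ functions of $y$ with values in $C^{7/2}\times C^{5/2}$. By Proposition~\ref{pro:forward}, $y\mapsto\cI_y$ is of class $C^{k-3}$ in operator norm, and hence so is $y\mapsto\cI_y^{-1}$.

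If $F\in H^{k-2}$, then $y\mapsto\tau_yF$ is $C^{k-3}$ with values in $H^1$. Therefore $y\mapsto\tau_y\cI^{-1}F=\cI_y^{-1}\tau_yF$ is $C^{k-3}$ with values in $H^{-1}$. Differentiating at $y=0$ gives $\norm{\cI^{-1}F}_{H^{k-4}}\le C\norm F_{H^{k-2}}$.
\end{proof}

Let $\mathbb G$ be the centered Gaussian random distribution with
\[
\E\ip{\mathbb G}F^2=\ip{\cI^{-1}F}F=\gamma^2\sup_{g\ne0}\frac{\ip gF^2}{\norm{\cL g}_Q^2}.
\]
The last expression is the Cram\'er--Rao bound for estimating $\ip\alpha F$; see \cite[Section~2]{NiP23}. It is comparable to $\norm F_{H^1}^2$, so $\mathbb G$ takes values in $H^{-q}$ for $q>1+d/2$.

\begin{theorem}\label{thm:bvm}
Let Assumption~\ref{as:prior} hold, suppose that $u_0$ excites $\alpha_0$, and let $q=k+d$. Then the posterior law of $\sqrt N(\alpha-\widehat\alpha_N)$ converges weakly in $H^{-q}$ to the law of $\mathbb G$, in $P_N$-probability. Moreover, under $P_N$,
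\[
\sqrt N(\widehat\alpha_N-\alpha_0)\longrightarrow\mathbb G\qquad\text{in distribution in }H^{-q}.
\]
In particular, for every nonzero $F\in H^q$, equal-tailed credible intervals for $\ip\alpha F$ have asymptotically exact frequentist coverage and length of order $N^{-1/2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: preparation.} Let $m=\lfloor(d+1)/2\rfloor+1$, so that $H^m(Q)$ is an algebra embedded in $C(Q)$. Let $\mathcal B=C^{m+3/2}\subset C^{7/2}$. Since $k\ge d+8$, both $H^{k-4}$ and $H^p$ embed compactly in $\mathcal B$. By Lemma~\ref{lem:wp}, the map $\cG\colon\mathcal B\to H^m(Q)$ is analytic, so its first two derivatives are bounded on balls of $H^p$.

Let $F$ range over a fixed ball of $H^{k-2}$. All estimates below are uniform in $F$. Define
\[
\rho=e^{-f_0}\cI^{-1}F,\qquad \rho_J=P_J\rho,\qquad \kappa_F=D\cG(f_0)\rho=\cL\cI^{-1}F,\qquad \Xi_N(F)=\frac1{\sqrt N}\sum_n\eta_n\kappa_F(X_n).
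\]
Then $\ip{\kappa_F}{\cL h}_Q=\ip hF$ and $\norm{\kappa_F}_Q^2=\ip{\cI^{-1}F}F$. By Lemma~\ref{lem:info}, $\rho$ is bounded in $H^{k-4}$. Therefore
\begin{equation}\label{eq:rho}
\norm{\rho-\rho_J}_{\mathcal B}\to0,\qquad \norm{\rho-\rho_J}_{H^{-1}}\le CJ^{3-k},\qquad \norm{\rho_J}_{H^s}\le CJ^{s-k+4}.
\end{equation}
Recall also that $\sqrt N=J^{s+1+d/2}$.

By Theorem~\ref{thm:lip}, there is $R'$ such that $\norm{f-f_0}_{H^{-1}}\le R'\delta_N$ on $\Theta_N$. Set
\[
\Theta=\{f:\ \norm f_{(N)}\le2K,\ \norm{f-f_0}_{H^{-1}}\le2R'\delta_N\}.
\]
By \eqref{eq:rho}, both $\Theta$ and $\Theta-\rho_J/\sqrt N$ contain $\Theta_N$ for large $N$. By \eqref{eq:split}, on $\Theta$ we have
\begin{equation}\label{eq:small}
\norm{f-f_0}_{H^p}\le CJ^{p-s}=o(J^{-d/2}).
\end{equation}

\emph{Step 2: expansion of the likelihood.} For $f\in\Theta$, put
\[
f'=f-\rho_J/\sqrt N,\qquad D_f=\sqrt N(\cG(f)-\cG(f')),\qquad w=\cG(f)-\cG(f_0),\qquad h=\alpha-\alpha_0 .
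\]
Expanding the squares gives
\begin{equation}\label{eq:lik}
\ell_N(f)-\ell_N(f')=\frac1{\sqrt N}\sum_n\eta_nD_f(X_n)-\frac1{\sqrt N}\sum_n(D_fw)(X_n)+\frac1{2N}\sum_nD_f(X_n)^2 .
\end{equation}
Taylor's formula gives
\[
\norm{D_f-D\cG(f_0)\rho_J}_{H^m(Q)}\le C\big(\norm{f-f_0}_{\mathcal B}+N^{-1/2}\big).
\]
Together with \eqref{eq:forward}, \eqref{eq:remainder}, \eqref{eq:rho} and \eqref{eq:small}, this shows that, uniformly on $\Theta$,
\begin{gather*}
\norm{D_f-\kappa_F}_{H^m(Q)}+\norm w_{H^m(Q)}=o(1),\qquad \norm{D_f-\kappa_F}_Q=o(J^{-d/2}),\\
\norm w_Q\le C\delta_N,\qquad \norm{w-\cL h}_Q=o(J^{-d/2}\delta_N).
\end{gather*}
Since $\sqrt N\delta_N=J^{d/2}$, it follows that
\[
\sqrt N\ip{D_f}w_Q=\sqrt N\ip{\kappa_F}{\cL h}_Q+o(1)=\sqrt N\ip hF+o(1).
\]

Point evaluations are bounded on $H^m(Q)$. Hence $N^{-1/2}\sum_n\eta_n\delta_{X_n}$ and $N^{-1/2}\sum_n(\delta_{X_n}-\E\delta_{X_n})$ have bounded second moments in the dual Hilbert space $H^m(Q)^*$. We apply the first functional to $D_f-\kappa_F$, and the second to $D_fw$ and to $D_f^2$. Then \eqref{eq:lik} becomes
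\begin{equation}\label{eq:lan}
\ell_N(f)+\sqrt N\ip{\alpha-\alpha_0}F=\ell_N(f')+\Xi_N(F)+\tfrac12\ip{\cI^{-1}F}F+o_{P_N}(1),
\end{equation}
uniformly in $f\in\Theta$ and in $F$.

\emph{Step 3: shift of the prior.} By the Cameron--Martin theorem, the law of $f'$ under $\Pi_N$ has density
\[
\exp\Big(-\frac{J^d}{\sqrt N}\ip{P_Jf'}{\rho_J}_{H^s}-\frac{J^d}{2N}\norm{\rho_J}_{H^s}^2\Big)
\]
with respect to $\Pi_N$. On $\Theta-\rho_J/\sqrt N$ we have $\norm{P_Jf'}_{H^s}\le C$, so by \eqref{eq:rho} the exponent is $O(J^{d/2+3-k})=o(1)$.

Let $\widetilde\E$ denote expectation under the posterior conditioned on $\Theta$, and let $V_N=\sqrt N(\alpha-\alpha_0)-\Xi_N$. Here $\Xi_N$ is regarded as a random element of $H^{2-k}$. Integrating the exponential of \eqref{eq:lan} and changing variables, we obtain
\begin{equation}\label{eq:laplace}
\widetilde\E e^{\ip{V_N}F}=e^{\frac12\ip{\cI^{-1}F}F+o_{P_N}(1)}\,\frac{\Pi_N(\Theta-\rho_J/\sqrt N\mid\cD_N)}{\Pi_N(\Theta\mid\cD_N)}=e^{\frac12\ip{\cI^{-1}F}F+o_{P_N}(1)},
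\end{equation}
uniformly on each ball of $H^{k-2}$.

\emph{Step 4: conclusion.} By \eqref{eq:laplace}, the finite-dimensional marginals of $V_N$ converge to those of $\mathbb G$, together with their means, in $P_N$-probability. Since $x^2\le e^x+e^{-x}$, the uniformity in \eqref{eq:laplace} also shows that, with probability tending to one,
\[
\widetilde\E\ip{V_N}{e_j}^2\le C\jb^{2(k-2)}\qquad\text{for all }j .
\]
The series $\sum_j\jb^{2(k-2)-2q}$ converges. Hence the law of $V_N$ converges weakly to that of $\mathbb G$ in $H^{-q}$, and $\widetilde\E V_N\to0$ in $H^{-q}$, both in probability.

The variable $\Xi_N$ is a normalized sum of independent, identically distributed, centered, square integrable elements of $H^{-q}$, with the covariance of $\mathbb G$. By the central limit theorem in Hilbert space, it converges in distribution to $\mathbb G$. Finally, Lemma~\ref{lem:contr} removes the conditioning on $\Theta$, for the posterior law and for its mean. Thus $\sqrt N(\widehat\alpha_N-\alpha_0)=\Xi_N+o_{P_N}(1)$ in $H^{-q}$, and both limit statements follow. The statement on credible intervals follows from them because $\ip{\cI^{-1}F}F>0$.
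\end{proof}

\section{Conclusion}\label{sec:concl}

The change of sign in the periodic Darcy equation does not obstruct the recovery of the permittivity: any trajectory out of equilibrium determines it. For a generic initial density, which can be chosen without knowing the permittivity, the problem is smoothing of order exactly one. The posterior then contracts at the optimal rate, and its credible intervals are asymptotically exact confidence intervals.

Some questions are not settled here. The integer $n_0$ and the stability constants come from compactness arguments and are not explicit. The smoothness required of the prior has not been optimized, and we have not determined the optimal rate when excitation fails. All our results concern the torus. In particular, they do not resolve the question, raised in \cite{PSZ26}, of global solvability in three dimensions under no-flux and Dirichlet boundary conditions. It would also be natural to study excitation for the two-species Debye system, and to ask whether ensemble Kalman methods reproduce the Gaussian limit of Theorem~\ref{thm:bvm}.

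\end{document}
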